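# On pregaussian classes and the local times of Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Vaart and van Zanten proved that, for a one-dimensional ergodic diffusion, a class of functions satisfies the uniform central limit theorem as soon as its Gaussian limit is tight. We determine which symmetric, mixing Markov processes have this property. They are the processes whose occupation measure at time $t$ has a density with supremum of order $t$. For diffusions in dimension $d\ge2$, the case studied by Rohde and Strauch, we exhibit a pregaussian class of sets that is not even Glivenko–Cantelli. We also find exactly how much kernel smoothing restores the property.

## 1. Introduction

Let $X=(X_t)_{t\ge0}$ be a stationary ergodic Markov process on a separable metric space $E$, with invariant probability $m$, semigroup $(P_t)$ and $L^2(m)$-generator $\mathcal L$. Write $m(f)=\int f\,dm$ and $\bar f=f-m(f)$, and set
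$$\mu_t(B)=\int_0^t1_B(X_s)\,ds,\qquad \mathbb G_tf=\frac1{\sqrt t}\int_0^t\bar f(X_s)\,ds .$$
Under mild conditions the finite-dimensional distributions of $\mathbb G_t$ converge to those of a centered Gaussian process $\mathbb G$. A class $\mathcal F$ of functions is *pregaussian* if $\mathbb G$ has a tight Borel version in $\ell^\infty(\mathcal F)$. It is *Donsker* if $\mathbb G_t$ converges weakly in $\ell^\infty(\mathcal F)$ to such a version. The first property is necessary for the second, and Talagrand's majorizing measure theorem [16] decides when it holds. We ask for which processes it is also sufficient.

For independent observations it is not sufficient in general. In contrast, van der Vaart and van Zanten [17] showed that it suffices for one-dimensional diffusions with finite speed measure. They approximate $\mathbb G_t$ by continuous martingales, and control all the brackets at once by the supremum of the local time. For processes with jumps, a bound on the predictable bracket no longer gives Gaussian tails.

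Rohde and Strauch [14] took up the question for diffusions in $\mathbb R^d$, $d\ge2$, where there are no local times. For $\mathbb G_t$ itself they obtained analogues of the theorems of Ossiander and of Giné and Zinn, which involve more than pregaussianity. For a kernel-smoothed version of $\mathbb G_t$ they showed that pregaussianity suffices, under conditions on the bandwidth that allow it to be exponentially small when $d=2$. As far as we know, it has remained undecided whether the smoothing can be omitted and, if not, how much is needed.

For general processes with local times, much is known about one special class, that of the point masses. Barlow [1] and Marcus and Rosen [13] characterized the continuity of local times, for Lévy processes and for symmetric processes, by a Gaussian condition. Eisenbaum and Kaspi [7] proved a central limit theorem for the local time field under a majorizing measure condition. Like [7] and [17], we restrict the size of the local time in order to obtain subgaussian increments. We need this for all additive functionals at once, and obtain it from a minimax argument.

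Our main result assumes the following.

- **(A1)** $E$ is locally compact, $m$ has full support, and $X$ is a conservative $m$-symmetric Hunt process with a regular Dirichlet form $(\mathcal E,\mathcal D)$.
- **(A2)** $\alpha(t):=\sup_{|f|\le1}\|P_tf-m(f)\|_{L^2(m)}\to0$ as $t\to\infty$.

No rate is required in (A2), and local times are not assumed to exist. Write $\mathcal E(v)=\mathcal E(v,v)$. For $f\in L^1(m)$ put
$$\|f\|_{-1}=\sup\{m(\bar fv):\ v\in\mathcal D\cap L^\infty(m),\ \mathcal E(v)\le1\},$$
and let $\mathcal H=\{f\in L^1(m):\|f\|_{-1}<\infty\}$. The limit $\mathbb G$ is defined on $\mathcal H$, with $E(\mathbb Gf)^2=2\|f\|_{-1}^2$.

Let $\Lambda_t$ be the least $c\in[0,\infty]$ such that $\mu_t\le c\,m$. Thus $\Lambda_t$ is the essential supremum of the occupation density if there is one, and is infinite otherwise.

Let $\operatorname{Cap}_t$ be the capacity of the form $\mathcal E_t(u,v)=t\,\mathcal E(u,v)+m(uv)$. On the nonpolar points, let $\eta^t$ be the centered Gaussian field with covariance $t^{-1}u^{1/t}(x,y)$, where $u^\lambda$ is the $\lambda$-potential density. Its variance at $x$ is $1/\operatorname{Cap}_t(\{x\})$. For $0<\varepsilon\le1$ set
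$$D_{t,\varepsilon}=\{x:\operatorname{Cap}_t(\{x\})<\varepsilon\},\qquad 
\Gamma_{t,\varepsilon}=\sup_{S\subset E\setminus D_{t,\varepsilon}\text{ finite}}E\max_{x\in S}|\eta^t_x| ,$$
where an empty maximum is $0$.

**Theorem 1.1.** *Under (A1) and (A2), the following are equivalent.*

1. *Every pregaussian class $\mathcal F\subset\mathcal H$ is Donsker.*
2. *Every countable pregaussian class $\mathcal F\subset\mathcal H$ that is bounded in $L^1(m)$ is Donsker.*
3. $\lim_{K\to\infty}\limsup_{t\to\infty}P(\Lambda_t>Kt)=0$.
4. $\lim_{\varepsilon\to0}\limsup_{t\to\infty}\operatorname{Cap}_t(D_{t,\varepsilon})=0$, *and* $\limsup_{t\to\infty}\Gamma_{t,\varepsilon}<\infty$ *for every* $\varepsilon$.

**Corollary 1.2.** *Assume (A1) and (A2). If all points are polar, some pregaussian class is not Donsker. If no point is polar and $\sup_xu^1(x,x)<\infty$, then all pregaussian classes are Donsker if and only if the Gaussian field with covariance $u^1$ has a bounded version.*

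For example, take a symmetric Lévy process on the circle with exponent $\psi$, where $\inf_{k\ne0}\psi(k)>0$. Its pregaussian classes are all Donsker if and only if the Gaussian Fourier series with coefficients $(1+\psi(k))^{-1/2}$ represents a bounded function. For stable processes this means that the index exceeds $1$. Brownian motion on the Sierpinski gasket also has the property, since its potential density is Hölder continuous [2].

Sufficiency rests on an inequality that does not need symmetry. It uses only the following consequence of (A1).

- **(A0)** $X$ has right-continuous paths, and there is a symmetric Dirichlet form $(\mathcal E,\mathcal D)$ on $L^2(m)$ such that $D(\mathcal L)\subset\mathcal D$ and $\mathcal E(\phi)=-m(\phi\mathcal L\phi)$ for $\phi\in D(\mathcal L)$.

**Theorem 1.3.** *Under (A0), for all $f\in\mathcal H$, $t>0$ and $K\ge1$,*
$$E\big[e^{\mathbb G_tf};\ \Lambda_t\le Kt\big]\le \exp\big(K\|f\|_{-1}^2\big).$$

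In the symmetric case the right-hand side equals $Ee^{\sqrt K\,\mathbb Gf}$. There is no Bernstein correction, whatever the jumps of $X$ and however large $f$ is.

Our last two results concern diffusions that need not be reversible.

- **(D)** $X$ is a nonexploding diffusion in $\mathbb R^d$, $d\ge2$, with generator $\sum a_{ij}\partial_i\partial_j+b\cdot\nabla$. The coefficients are smooth, $a(x)$ is positive definite, and $m$ has a smooth positive density $\rho$. The space $C_c^\infty$ is a core for $\mathcal L$, and $\mathcal E(\phi)=m(\nabla\phi\cdot a\nabla\phi)$ satisfies the Poincaré inequality $\operatorname{Var}_m(\phi)\le C\mathcal E(\phi)$.

The Ornstein–Uhlenbeck process is an example. Write $Q=[0,1]^d$.

**Theorem 1.4.** *Under (D), there is a countable pregaussian class $\mathcal C$ of subsets of $Q$ such that, almost surely,*
$$\liminf_{t\to\infty}\ \sup_{A\in\mathcal C}\big|t^{-1}\mu_t(A)-m(A)\big|\ge m(Q)>0 .$$

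Let $k$ be a bounded, compactly supported function with integral $1$, and put $k_h=h^{-d}k(\cdot/h)$. The centered smoothed empirical process is $\mathbb G^h_tf=\mathbb G_t(k_h*f)$.

**Theorem 1.5.** *Assume (D) and let $h_t\to0$. Consider the condition*
$$\log\frac1{h_t}=O(\sqrt t)\quad(d=2),\qquad\qquad \frac1{h_t^{\,d-2}}=O\Big(\frac t{\log t}\Big)\quad(d\ge3).\tag{1}$$
*If (1) holds, then $\mathbb G^{h_t}_t$ converges weakly to $\mathbb G$ in $\ell^\infty(\mathcal F)$ for every pregaussian class $\mathcal F$ of square integrable functions supported in $Q$. If $k\ge0$ and (1) fails, there is such a class on which $\mathbb G^{h_t}_t$ does not converge.*

**Remark 1.6.** Symmetry cannot be dropped from Theorem 1.1; see Remark 3.1. We do not characterize the processes for which all *uniformly bounded* pregaussian classes are Donsker. Theorem 1.4 shows that the diffusions in (D) are not among them.

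Section 2 contains three general lemmas. Theorem 1.3 and the implication 3 ⇒ 1 are proved in Section 3, the rest of Theorem 1.1 in Section 4, and Theorems 1.4 and 1.5 in Section 5.

## 2. Notation and preliminary results

We write $\sigma^2(f)=E(\mathbb Gf)^2$ and $\|Y\|_{\mathcal A}=\sup_{f\in\mathcal A}|Yf|$. The *width* $w(\mathcal A)$ is the supremum of $E\|\mathbb G\|_{\mathcal A'}$ over finite $\mathcal A'\subset\mathcal A$. Put
$$\mathcal F_\delta=\{f-g:\ f,g\in\mathcal F,\ \sigma(f-g)<\delta\}.$$
A pregaussian class is totally bounded for $\sigma$, has finite width, and satisfies $w(\mathcal F_\delta)\to0$ as $\delta\to0$. We refer to [18] for these facts and for weak convergence in $\ell^\infty(\mathcal F)$.

For a symmetric ergodic process, Kipnis and Varadhan [12] proved the finite-dimensional convergence of $\mathbb G_t$ on $\mathcal H\cap L^2(m)$, where also $E(\mathbb G_tf)^2\le2\|f\|_{-1}^2$. Both statements extend to $\mathcal H$. Indeed, if $f\in\mathcal H$, then $P_sf\in L^2(m)$, because $\mathcal E(P_sv)\le C_s\,m(v^2)$. Moreover $P_sf\to f$ as $s\to0$, both in $L^1(m)$ and in $\|\cdot\|_{-1}$.

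**Lemma 2.1.** *Let $Y_t$ be random linear functionals on a linear space $\mathcal V$ of integrable functions, converging to $\mathbb G$ in finite-dimensional distributions. Let $\Omega_{t,K}$, $K\in\mathbb N$, be events such that*
$$P\Big(\bigcup_K\Omega_{t,K}\Big)=1,\qquad \lim_{K\to\infty}\limsup_{t\to\infty}P(\Omega_{t,K}^c)=0 .$$
*Suppose that on $\Omega_{t,K}$ the functional $Y_t$ is continuous for the $L^1(m)$ norm, and that*
$$E[e^{Y_tf};\Omega_{t,K}]\le\exp\big(C_K\sigma^2(f)\big),\qquad f\in\mathcal V.$$
*Then $Y_t$ converges weakly to $\mathbb G$ in $\ell^\infty(\mathcal F)$ for every pregaussian $\mathcal F\subset\mathcal V$.*

*Proof.* The linear process $Z=Y_t1_{\Omega_{t,K}}$ satisfies
$$P(|Zf-Zg|>a)\le2\exp\Big(-\frac{a^2}{4C_K\sigma^2(f-g)}\Big).$$
By Talagrand's comparison theorem [16], this implies $E\|Z\|_{\mathcal A}\le C\sqrt{C_K}\,w(\mathcal A)$ for every finite $\mathcal A$, with $C$ universal. The bound extends to countable classes by monotone convergence, and to all classes by the separability of $L^1(m)$. Taking $\mathcal A=\mathcal F$ shows that $Y_t$ is almost surely bounded on $\mathcal F$. Taking $\mathcal A=\mathcal F_\delta$ gives
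$$P^*(\|Y_t\|_{\mathcal F_\delta}>a)\le P(\Omega_{t,K}^c)+C\sqrt{C_K}\,w(\mathcal F_\delta)/a .$$
Let $t\to\infty$, then $\delta\to0$, then $K\to\infty$. This proves asymptotic equicontinuity, and hence the lemma. ∎

**Lemma 2.2.** *If $\mathcal A_j$ are finite classes with $\sum_jw(\mathcal A_j)<\infty$, their union is pregaussian.*

*Proof.* Let $\pi_nf=f$ if $f\in\bigcup_{j\le n}\mathcal A_j$, and $\pi_nf=0$ otherwise. The finite-dimensional processes $\mathbb G\circ\pi_n$ converge to $\mathbb G$ uniformly on the union, almost surely. Hence $\mathbb G$ is tight. ∎

We shall use this lemma as follows. Suppose that $t_j\to\infty$, and that finite classes $\mathcal A_j$ and positive numbers $N_j\ge w(\mathcal A_j)$ satisfy
$$\inf_jP\big(\|Y_{t_j}\|_{\mathcal A_j}>4^jN_j\big)>0.\tag{2}$$
Then $\mathcal F=\bigcup_j2^{-j}N_j^{-1}\mathcal A_j$ is pregaussian, but $\|Y_{t_j}\|_{\mathcal F}$ is not bounded in probability. So $Y_t$ does not converge in $\ell^\infty(\mathcal F)$.

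Now assume (A0), and let $\Phi=\{\phi\in\mathcal D:\phi\ge0,\ m(\phi^2)=1\}$. For bounded $V$,
$$E\exp\int_0^tV(X_s)\,ds\le\exp\Big(t\sup_{\phi\in\Phi}\{m(V\phi^2)-\mathcal E(\phi)\}\Big).\tag{3}$$
This is the Feynman–Kac bound used by Wu [19]. It follows by differentiating $\|e^{t(\mathcal L+V)}1\|_2^2$ and using $\mathcal E(|\phi|)\le\mathcal E(\phi)$. We combine it with the minimax theorem, as is customary for large deviation bounds on convex sets [5].

**Lemma 2.3.** *Assume (A0). Let $f$ be bounded and let $\mathcal W\subset L^\infty(m)$ be convex and weak\* compact. Let $\Omega$ be an event such that, for each $W\in\mathcal W$, we have $\int W\,d\mu_t\le Kt\,m(W)$ almost surely on $\Omega$. Then*
$$\frac1t\log E\big[e^{\int f\,d\mu_t};\Omega\big]\le\sup_{\phi\in\Phi}\Big\{m(f\phi^2)-\mathcal E(\phi)-\max_{W\in\mathcal W}m\big(W(\phi^2-K)\big)\Big\}.$$

*Proof.* Fix $W\in\mathcal W$ and apply (3) to $f-W$. The left-hand side is then at most $\sup_\ell\Psi(W,\ell)$, where $\ell$ ranges over $\{\phi^2:\phi\in\Phi\}$ and
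$$\Psi(W,\ell)=m(f\ell)-\mathcal E(\sqrt\ell)-m(W(\ell-K)).$$
The Euclidean norm on $\mathbb R^2$ is a contraction vanishing at $0$. Therefore, for $0\le p\le1$ and $\phi,\psi\in\Phi$, the function $(p\phi^2+(1-p)\psi^2)^{1/2}$ belongs to $\Phi$ and has energy at most $p\mathcal E(\phi)+(1-p)\mathcal E(\psi)$. So $\ell$ ranges over a convex set, on which $\Psi$ is concave. In $W$, the function $\Psi$ is affine and weak\* continuous. Fan's minimax theorem [9] gives $\min_W\sup_\ell\Psi=\sup_\ell\min_W\Psi$, which is the claim. ∎

## 3. Sufficiency of the local time condition

*Proof of Theorem 1.3.* Let $f\in\mathcal H$ have $m(f)=0$, and put $f_n=(-n)\vee f\wedge n$. Apply Lemma 2.3 to $f_n$, with $\mathcal W=\{0\le W\le n\}$ and $\Omega=\{\Lambda_t\le Kt\}$. The maximum over $\mathcal W$ equals $n\,m((\phi^2-K)_+)$, and
$$m(f_n\phi^2)-n\,m((\phi^2-K)_+)\le m\big(f_n(\phi^2\wedge K)\big)\le m\big(f(\phi^2\wedge K)\big)+K\|f-f_n\|_1 .$$
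The map $r\mapsto r^2\wedge K$ is $2\sqrt K$-Lipschitz, so $\mathcal E(\phi^2\wedge K)\le4K\mathcal E(\phi)$. Consequently
$$m\big(f(\phi^2\wedge K)\big)-\mathcal E(\phi)\le2\sqrt K\,\|f\|_{-1}\,\mathcal E(\phi)^{1/2}-\mathcal E(\phi)\le K\|f\|_{-1}^2 .$$
Letting $n\to\infty$ and using Fatou's lemma, we get
$$E\big[e^{\int f\,d\mu_t};\Lambda_t\le Kt\big]\le\exp\big(Kt\|f\|_{-1}^2\big).$$
For general $f\in\mathcal H$, apply this to $\bar f/\sqrt t$. ∎

*Proof of 3 ⇒ 1 in Theorem 1.1.* Since $\Lambda_t$ increases with $t$, condition 3 implies that every $\Lambda_t$ is almost surely finite. On $\Omega_{t,K}=\{\Lambda_t\le Kt\}$ the functional $\mathbb G_t$ is continuous on $L^1(m)$. Theorem 1.3 supplies the remaining hypothesis of Lemma 2.1, with $C_K=K/2$. ∎

**Remark 3.1.** Without symmetry, $\sigma(f)$ may be much smaller than $\|f\|_{-1}$, and the implication can fail. Let $X$ move at unit speed on $\mathbb R/\mathbb Z$ and jump at rate $1$ to a uniform point. Then (A2) holds. So does condition 3, because $\Lambda_t$ is at most $t+1$ plus the number of jumps. For Lipschitz $u$,
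$$\sigma^2(u')=2\sum_{j\ne0}\frac{4\pi^2j^2|\hat u(j)|^2}{1+4\pi^2j^2}\le2\,m(u^2).$$
Take the $n$ tents $u_i(x)=(1-n|x-i/n|)_+$ and the class $\mathcal A_n=\{u_i'\}$. Fourth moments give $w(\mathcal A_n)\le(48/n)^{1/4}$. On the other hand,
$$\sqrt t\,\mathbb G_tu_i'=u_i(X_t)-u_i(X_0)-\sum_{s\le t}\big(u_i(X_s)-u_i(X_{s-})\big).$$
Fix $t\notin\mathbb Z$. Almost surely $X_0$ differs from $X_t$ and from the endpoints of the finitely many jumps. Some tent has $u_i(X_0)\ge1/2$, and for large $n$ it vanishes at all these other points. Hence $P(\|\mathbb G_t\|_{\mathcal A_n}\ge1/(2\sqrt t))\to1$ as $n\to\infty$, and (2) yields a pregaussian class that is not Donsker.

## 4. Necessity of the local time condition

Assume (A1) and (A2). Fix $t$, and let $\zeta$ be an exponential time of mean $t$, independent of $X$. Put $R_t=(I-t\mathcal L)^{-1}$, so that
$$R_tf(x)=E_x\,\frac1t\int_0^\zeta f(X_s)\,ds,\qquad \mathcal E_t(R_tf,v)=m(fv).$$
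We recall some facts from [10, Chapters 2, 4 and 5], applied to $X$ speeded up by the factor $t$. Elements of $\mathcal D$ are taken Borel and quasi-continuous, so they are almost surely right-continuous along the path. "Quasi-everywhere" is abbreviated q.e.

**(P1)** The equilibrium potential $e_B$ of a Borel set $B$ minimizes $\mathcal E_t(v)$ subject to $v\ge1$ q.e. on $B$. It takes values in $[0,1]$, increases with $B$, and equals $1$ q.e. on $B$. If $v=1$ q.e. on $B$, then $\mathcal E_t(e_B,v)=\operatorname{Cap}_t(B)$. With $T_B$ the hitting time of $B$,
$$\operatorname{Cap}_t(B)=\mathcal E_t(e_B)=m(e_B)=P(T_B<\zeta).$$

**(P2)** Call $u\in\mathcal D$ a *potential* if $\mathcal E_t(u,v)=\int v\,d\nu$ for some finite measure $\nu$ and all $v\in\mathcal D$. Equilibrium potentials are examples. So are the functions $R_tf$ with $0\le f\in L^2(m)$, and these are $\mathcal E_t$-dense among all potentials. To a potential $u$ corresponds a positive continuous additive functional, whose value $A(u)$ at time $\zeta$ satisfies $E_xA(u)=u(x)$ q.e. In particular $A(R_tf)=t^{-1}\int f\,d\mu_\zeta$. Kac's moment formula gives
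$$E_xA(u)^2\le2\|u\|_\infty u(x)\quad\text{q.e.},\qquad E\big(A(u)-A(v)\big)^2=2\mathcal E_t(u-v).\tag{4}$$

**(P3)** If $x$ is nonpolar, then $u_x=e_{\{x\}}/\operatorname{Cap}_t(\{x\})$ satisfies $\mathcal E_t(u_x,v)=v(x)$ and $m(u_x)=1$. Its additive functional increases only when $X$ is at $x$.

Let $\eta$ be the isonormal Gaussian process on $(\mathcal D,\mathcal E_t)$. Then $\eta_x=\eta(u_x)$ is the field $\eta^t$ of the introduction. Its covariance is $g(x,y)=u_y(x)$.

The next lemma is the Ray–Knight theorem of [8], in the Poissonian form found in [15]. We include the short verification.

**Lemma 4.1.** *Let $S$ be a finite set of nonpolar points and let $s>0$. Let $(\ell_x)_{x\in S}$ be the sum of a Poisson number, of mean $s^2/2$, of independent copies of $(A(u_x))_{x\in S}$, all independent of $\eta$. Then*
$$(2\ell_x+\eta_x^2)_{x\in S}\ \overset{\rm law}{=}\ \big((\eta_x+s)^2\big)_{x\in S}.$$

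*Proof.* For $V\in[0,\infty)^S$ put $\varphi(z)=E_z\exp(-\sum_xV_xA(u_x))$. The Markov property gives $1-\varphi(z)=\sum_xu_x(z)V_x\varphi(x)$ q.e. Regarding $V$ as a diagonal matrix, we get $\varphi=(I+gV)^{-1}\mathbf 1$ on $S$. Integrating against $m$ gives $1-m(\varphi)=\mathbf 1^TV(I+gV)^{-1}\mathbf 1$. Hence
$$Ee^{-\sum V_x\ell_x}=\exp\Big(-\frac{s^2}2\,\mathbf 1^TV(I+gV)^{-1}\mathbf 1\Big)=\frac{Ee^{-\frac12\sum V_x(\eta_x+s)^2}}{Ee^{-\frac12\sum V_x\eta_x^2}}.\qquad∎$$

We also need the fact that the near-maximizers of a Gaussian field form a set of small width. The argument, which perturbs the field by an independent copy, is of the kind used by Ding, Eldan and Zhai [6].

**Lemma 4.2.** *Let $(\eta_x)_{x\in S}$ be a centered Gaussian vector with variances at most $r^2$, and let $\eta'$ be an independent copy. Put $M=\max_x|\eta_x|$ and $\Delta_x=M-|\eta_x|$, and suppose that $G=EM>0$. Then*
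$$E\max_x\frac{|\eta'_x|}{1+\Delta_x}\le3\sqrt G+2r .$$

*Proof.* Let $\theta=G^{-1/2}$, let $s_x\in\{-1,1\}$ be the sign of $\eta_x$, and put $Y=\max_x(\theta s_x\eta'_x-\Delta_x)$. Since $Y\le\max_x|\eta_x+\theta\eta'_x|-M$,
$$EY\le(\sqrt{1+\theta^2}-1)G\le1/2 .$$
Evaluating at a maximizer of $|\eta|$ shows that $EY_-\le\theta r$. Thus $EY_+\le1/2+\theta r$. For every $x$,
$$\theta s_x\eta_x'\le Y_++\Delta_x\le(1+Y_+)(1+\Delta_x).$$
It follows that $E\max_x(s_x\eta'_x)_+/(1+\Delta_x)\le\frac32\sqrt G+r$. Add the same bound for $-\eta'$. ∎

*Proof of Theorem 1.1.* The implication 1 ⇒ 2 is trivial, and 3 ⇒ 1 was proved in Section 3. Steps 1–3 prove 2 ⇒ 4, and Step 4 proves 4 ⇒ 3.

*Step 1. A uniform comparison.* Assume condition 2. For a finite class $\mathcal A\subset\mathcal H$ put $N(\mathcal A)=w(\mathcal A)+\max_{f\in\mathcal A}\|f\|_1$. For every $\delta\in(0,1)$ there are $C$ and $s_0$ such that
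$$P\big(\|\mathbb G_s\|_{\mathcal A}>CN(\mathcal A)\big)\le\delta/3\qquad\text{for all }s\ge s_0\text{ and all finite }\mathcal A\subset\mathcal H.\tag{5}$$
Otherwise (2) would hold with $N_j=N(\mathcal A_j)$, and the resulting class would contradict condition 2.

For a potential $u$ set $Z(u)=A(u)-t^{-1}\int u\,d\mu_\zeta$. We claim that there are $C_\delta$ and $t_\delta$ such that
$$P\Big(\max_{u\in\mathcal U}|Z(u)|>C_\delta\big(E\max_{u\in\mathcal U}|\eta(u)|+t^{-1/2}\big)\Big)\le\delta\tag{6}$$
for all $t\ge t_\delta$ and every finite set $\mathcal U$ of potentials with $m(u)\le1$.

By (P2) and (4), it suffices to prove this for potentials $u=R_tf$ with $0\le f\in L^2(m)$ and $m(f)\le2$. Put $\tilde f=f-u=-t\mathcal Lu$. Then
$$m(\tilde f)=0,\qquad\|\tilde f\|_1\le4,\qquad Z(u)=\frac{\sqrt\zeta}{t}\,\mathbb G_\zeta\tilde f .$$
Since $m(\tilde fv)=t\,\mathcal E(u,v)$, we have $\sigma^2(\tilde f)\le2t^2\mathcal E(u)\le2t\,\mathcal E_t(u)$. The same holds for linear combinations. By comparison of covariances, the class of these $\tilde f$ has width at most $\sqrt{2t}\,E\max_u|\eta(u)|$. For large $t$, the event $s_0\le\zeta\le t\log(3/\delta)$ has probability at least $1-2\delta/3$. Conditioning on $\zeta$ and using (5) proves (6).

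*Step 2. The points of small capacity.* Fix $\delta>0$ so small that $e^{-1/(8\delta)}\le\delta/100$. Choose $\varepsilon\le\delta/2$ with $C_{\delta/100}(12\varepsilon)^{1/4}<1/8$. We show that $\operatorname{Cap}_t(D_{t,\varepsilon})\le\delta$ for all large $t$.

Suppose that $\operatorname{Cap}_t(D_{t,\varepsilon})>\delta$. By outer regularity, $D_{t,\varepsilon}$ is a countable union of open sets of capacity less than $\varepsilon$. Finitely many of them, $O_1,\dots,O_n$, have a union of capacity greater than $\delta$. Define
$$U_0=\varnothing,\qquad B_i=O_i\cap\{e_{U_{i-1}}\le1/2\},\qquad U_i=U_{i-1}\cup B_i .$$
Since $e_{U_n}\ge1/2$ q.e. on $\bigcup_iO_i$, we have $\operatorname{Cap}_t(U_n)\ge\delta/4$. Let $J$ be the first index with $\operatorname{Cap}_t(U_J)\ge\delta/4$, and write $U=U_J$. By subadditivity, $\operatorname{Cap}_t(U)\le\delta$.

We have $e_{U_i}-e_{U_{i-1}}\ge1/2$ q.e. on $B_i$. So (P1) gives
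$$\operatorname{Cap}_t(B_i)\le4\mathcal E_t(e_{U_i}-e_{U_{i-1}})=4\big(\operatorname{Cap}_t(U_i)-\operatorname{Cap}_t(U_{i-1})\big).$$
The capacities of $B_1,\dots,B_J$ therefore sum to at most $4$, and each is less than $\varepsilon$. Hence
$$E\max_{i\le J}|\eta(e_{B_i})|\le\Big(3\sum_{i\le J}\operatorname{Cap}_t(B_i)^2\Big)^{1/4}\le(12\varepsilon)^{1/4}.\tag{7}$$

On the other hand, $P(T_U<\zeta)\ge\delta/4$. On this event $T_U=T_{B_i}$ for some $i\le J$, and $e_{B_i}(X_{T_U})=1$ almost surely, by right-continuity. From q.e. point $x$ with $e_{B_i}(x)=1$, the variable $A(e_{B_i})$ has mean $1$ and second moment at most $2$. It is thus at least $1/2$ with probability at least $1/8$. The strong Markov property gives
$$P\big(\max_{i\le J}A(e_{B_i})\ge1/2\big)\ge\delta/32 .$$
For every $i\le J$,
$$\frac1t\int e_{B_i}\,d\mu_\zeta\le\frac{\delta\zeta}t+\frac1t\int\bar e_U\,d\mu_\zeta .$$
The first term exceeds $1/8$ with probability at most $\delta/100$. The second has second moment
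$$2m(\bar e_UR_t\bar e_U)\le2\int_0^\infty e^{-s}\alpha(ts)\,ds,$$
which tends to $0$ by (A2), uniformly in $U$. So for large $t$,
$$P\big(\max_{i\le J}Z(e_{B_i})\ge1/4\big)\ge\delta/50 .$$
In view of (7), this contradicts (6) at level $\delta/100$ once $t$ is large. The first half of condition 4 follows.

*Step 3. The Gaussian field on the remaining points.* Fix $\varepsilon\in(0,1]$. Put $r=\varepsilon^{-1/2}$ and $\delta=1/(400r^2)$, and let $t\ge t_\delta\vee1$. Let $S\subset E\setminus D_{t,\varepsilon}$ be finite. On $S$ the variances of $\eta$ are at most $r^2$, and $0\le u_x\le r^2$. Define $M$, $G$ and $\Delta_x$ as in Lemma 4.2. We shall bound $G$ in terms of $\varepsilon$ alone, and may assume that $G\ge8r$.

By the Gaussian Poincaré inequality, $M$ and $M^\pm=\max_x(\pm\eta_x)$ have variances at most $r^2$. Since $M=M^+\vee M^-$ and $EM^+=EM^-$, we get $EM^+\ge G-r$.

Apply Lemma 4.1 with $s=10r$. By Chebyshev's inequality, each of the events
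$$\max_x(2\ell_x+\eta_x^2)^{1/2}\ge G+5r,\qquad |M-G|\le4r$$
has probability at least $15/16$. On their intersection, some $x\in S$ satisfies
$$2\ell_x\ge(M+1)^2-\eta_x^2\ge(1+\Delta_x)M\ge(1+\Delta_x)G/2 .$$
Therefore
$$P\Big(\max_x\frac{\ell_x}{1+\Delta_x}\ge\frac G4\Big)\ge\frac78.\tag{8}$$

Now condition on $\eta$, and apply (6) to $\mathcal U=\{u_x/(1+\Delta_x):x\in S\}$, for each of the independent paths that make up $\ell$. Their number $\mathcal N$ has mean $50r^2$. With probability at least $1-50r^2\delta=7/8$, none of them falls in the exceptional event of (6). In that case
$$\max_x\frac{\ell_x}{1+\Delta_x}\le\sum_{j\le\mathcal N}\Big(C_\delta(\omega+1)+\frac{r^2\zeta_j}t\Big),\qquad 
\omega=E\Big[\max_x\frac{|\eta'_x|}{1+\Delta_x}\,\Big|\,\eta\Big],$$
where the $\zeta_j$ are the lifetimes of the paths. With probability at least $1/2$, the sum is at most twice its mean. These two events and the event in (8) have an intersection of probability at least $1/4$. By Lemma 4.2,
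$$\frac G4\le100r^2\Big(C_\delta(3\sqrt G+2r+1)+r^2\Big).$$
This bounds $G$ independently of $S$ and $t$, and completes the proof of condition 4.

*Step 4. From condition 4 to condition 3.* Put $H=E\setminus D_{t,\varepsilon}$, a closed set. For finite $S\subset H$, use Lemma 4.1 with $s=\sqrt2$. There is at least one path with probability greater than $1/2$, so
$$E\max_{x\in S}A(u_x)\le E(M+\sqrt2)^2\le2\big(\Gamma_{t,\varepsilon}^2+\varepsilon^{-1}+2\big)=:K_{t,\varepsilon}.$$
Let $B\subset H$ be Borel with $m(B)>0$, and put $u_B=R_t1_B/m(B)$. For every $v\in\mathcal D$,
$$\mathcal E_t(u_B,v)=\frac1{m(B)}\int_Bv\,dm\le\sup_{x\in H}\mathcal E_t(u_x,v).$$
By the Hahn–Banach theorem, $u_B$ lies in the closed convex hull of $\{u_x:x\in H\}$. Using (4), we conclude that
$$E\sup_B\frac{\mu_\zeta(B)}{t\,m(B)}\le K_{t,\varepsilon}$$
for every finite family of such sets $B$, and hence for every countable family.

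The inequality $\mu_\zeta\le Kt\,m$ can be tested on a countable algebra generating the Borel sets. A fixed $m$-null set has zero occupation almost surely, and $P(\mu_\zeta(D_{t,\varepsilon})>0)\le\operatorname{Cap}_t(D_{t,\varepsilon})$. Since $P(\zeta\ge t)=1/e$,
$$P(\Lambda_t>Kt)\le e\,P(\Lambda_\zeta>Kt)\le e\Big(\operatorname{Cap}_t(D_{t,\varepsilon})+\frac{K_{t,\varepsilon}}K\Big).$$
Let $t\to\infty$, then $K\to\infty$, then $\varepsilon\to0$. This gives condition 3. ∎

*Proof of Corollary 1.2.* If all points are polar, then $D_{t,\varepsilon}=E$ has capacity $1$, so condition 4 fails.

For the second assertion, note that $\mathcal E_1\le\mathcal E_t\le t\,\mathcal E_1$ when $t\ge1$. Hence $D_{t,\varepsilon}$ is empty for $\varepsilon\le1/\sup_xu^1(x,x)$. For such $\varepsilon$, comparison of covariances gives $\Gamma_{t,\varepsilon}\le\Gamma_{1,\varepsilon}\le\sqrt t\,\Gamma_{t,\varepsilon}$. Thus condition 4 is equivalent to $\Gamma_{1,\varepsilon}<\infty$, that is, to the boundedness of $\eta^1$. ∎

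## 5. The central limit theorem for multidimensional diffusions

Assume (D). Then (A0) holds, with $\mathcal D$ the closure of $C_c^\infty$. For $f\in L^2(m)$, the equation $-\mathcal Lu=\bar f$ has a solution with $m(u)=0$. Finite-dimensional convergence holds with $\sigma^2(f)=2\mathcal E(u)$ by [3], and $E(\mathbb G_tf)^2\le C\,m(f^2)$.

Constants below may depend on the diffusion and on the kernel. Sobolev norms refer to Lebesgue measure on $\mathbb R^d$. For small $h$ put
$$\kappa(h)=\begin{cases}1/\log(1/h),&d=2,\\ h^{d-2},&d\ge3,\end{cases}\qquad \beta(h)=\frac{h^d}{\kappa(h)} .$$
For a cube $B$ of side $h$,
$$\int_Bv^2\,dx\le C\beta(h)\|v\|_{H^1}^2.\tag{9}$$
When $d\ge3$ this follows from the Hölder and Sobolev inequalities. When $d=2$, use $\|v\|_p\le C\sqrt p\,\|v\|_{H^1}$ with $p=\log(1/h)$.

Fix $\chi\in C_c^\infty((-1,2)^d)$ equal to $1$ on $Q$.

**Lemma 5.1.** *For square integrable $f$ supported in $Q$, we have $c\|f\|_{H^{-1}}\le\sigma(f)\le C\|f\|_{H^{-1}}$. In particular, $\sigma^2(h^{-d}1_B)\le C/\kappa(h)$ for every cube $B\subset Q$ of side $h$.*

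*Proof.* By the Poincaré inequality,
$$\mathcal E(u)=\int f\,\chi\rho u\,dx\le\|f\|_{H^{-1}}\|\chi\rho u\|_{H^1}\le C\|f\|_{H^{-1}}\mathcal E(u)^{1/2}.$$
This is the upper bound. Together with (9) it gives the assertion about cubes.

For the lower bound, fix $\chi_0\in C_c^\infty$ supported outside $Q$ with $m(\chi_0)=1$. Given $v\in C_c^\infty$, put $v_0=\chi v/\rho-m(\chi v/\rho)\chi_0$. Then $m(v_0)=0$, the support of $v_0$ lies in a fixed compact set, and $\|v_0\|_{H^1}\le C\|v\|_{H^1}$. Integration by parts, justified by the core assumption, gives
$$\int fv\,dx=m(\bar fv_0)=-m(v_0\mathcal Lu)\le C\mathcal E(u)^{1/2}\|v\|_{H^1}.\qquad∎$$

The second part of the next lemma is a crude form of the thick point estimates known for Brownian motion; see [4] for the planar case.

**Lemma 5.2.** *For small $h$ the following hold.*

(a) *Every cube $B\subset Q$ of side $h$ satisfies $P(T_B\le t)\le C(t+1)\kappa(h)$ for all $t$.*

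(b) *With probability at least $c$, there is $x\in[\frac14,\frac34]^d$ such that $\mu_1(\bar B(x,h))\ge c\,\beta(h)\log(1/h)$.*

*Proof.* For $x\in Q$, let $\tau$ be the exit time from the ball $B(x,\sqrt h)$, and put $Z=\mu_\tau(\bar B(x,h))$. The Green function of this ball is comparable to that of the Laplacian, uniformly in $x$ and $h$, by [11] and scaling. Hence, for $y\in\bar B(x,h)$,
$$E_y\tau\le Ch,\qquad c\beta(h)\le E_yZ\le C\beta(h).$$
Kac's formula gives $E_yZ^2\le C\beta(h)^2$. By the Paley–Zygmund inequality, $P_y(Z\ge c_1\beta(h))\ge c_1$ for some $c_1\in(0,1)$. When the occupation time reaches a multiple of $c_1\beta(h)$, the process lies in $\bar B(x,h)$. The strong Markov property therefore gives
$$P_y\big(Z\ge jc_1\beta(h)\big)\ge c_1^{\,j},\qquad j\ge1.\tag{10}$$

For (a), use (10) with $j=1$ at the point where $B$ is hit. With conditional probability at least $c_1-Ch$, the process spends time $c_1\beta(h)$ in the concentric cube of side $3h$ during the next unit of time. The expected occupation of that cube up to time $t+1$ is at most $C(t+1)h^d$. This proves (a).

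For (b), suppose that $X_0\in[\frac13,\frac23]^d$. Run $n=\lfloor h^{-1/4}\rfloor$ successive trials, each ending when the process has moved a distance $\sqrt h$ from the start of the trial. All trials start in $[\frac14,\frac34]^d$, and their total expected duration is at most $Cnh\to0$. Let $j$ be the largest integer with $c_1^{\,j}\ge h^{1/8}$. By (10), the probability that no trial achieves occupation $jc_1\beta(h)$ is at most $(1-h^{1/8})^n$, which tends to $0$. ∎

*Proof of Theorem 1.4.* Take $1/h$ to be an integer, and partition $Q$ into cubes $B$ of side $h$. Let $\mathcal C_h$ consist of the unions of these cubes whose volume is at most $p=\kappa(h)^{3/4}$. Put $\xi_B=\mathbb G(h^{-d}1_B)$. For $A\in\mathcal C_h$, Hölder's inequality gives
$$|\mathbb G1_A|\le\sum_{B\subset A}h^d|\xi_B|\le p^{3/4}\Big(\sum_Bh^d\xi_B^4\Big)^{1/4}.$$
By Lemma 5.1,
$$w(\mathcal C_h)\le Cp^{3/4}\kappa(h)^{-1/2}=C\kappa(h)^{1/16}.$$
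Let $A_{h,t}$ be the union of the cubes with $\mu_t(B)>0$. By Lemma 5.2(a) and Markov's inequality,
$$P(A_{h,t}\notin\mathcal C_h)\le C(t+1)\kappa(h)^{1/4}.$$
Choose $h_j\to0$ so fast that $w(\mathcal C_{h_j})\le2^{-j}$ and $P(A_{h_j,j}\notin\mathcal C_{h_j})\le2^{-j}$. By Lemma 2.2, $\mathcal C=\bigcup_j\mathcal C_{h_j}$ is pregaussian.

Almost surely, $A_{h_j,j}\in\mathcal C_{h_j}$ for all large $j$, and so $m(A_{h_j,j})\to0$. But $\mu_t(A_{h_j,j})=\mu_t(Q)$ whenever $j\ge t$. The supremum in the theorem is therefore at least $\mu_t(Q)/t$, which converges to $m(Q)$ by the ergodic theorem. ∎

*Proof of Theorem 1.5.* Write $h=h_t$. Condition (1) is equivalent to
$$\liminf_{t\to\infty}\frac{t\,\kappa(h)}{\log(1/h)}>0.\tag{11}$$

*Step 1. Occupation of small cubes.* Let $\mathcal B$ be the family of cubes of the grid of mesh $h$ that meet $[-2,3]^d$. Put
$$\Omega_{t,K}=\{\mu_t(B)\le Kt\,m(B)\text{ for all }B\in\mathcal B\}.$$
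For fixed $t$ this is the whole space when $K$ is large. For $\phi\in\Phi$, apply (9) to $\phi-m(\phi)$ multiplied by a fixed cutoff. With the Poincaré inequality, this gives
$$\frac{m(1_B\phi^2)}{m(B)}\le2+\frac{\mathcal E(\phi)}{c\,\kappa(h)},\qquad B\in\mathcal B .$$
Now use (3) with $V=c\kappa(h)1_B/m(B)$, and sum over $B$:
$$P(\Omega_{t,K}^c)\le Ch^{-d}\exp\big(-c(K-2)t\kappa(h)\big).$$
Under (11), this tends to $0$ for every sufficiently large fixed $K$.

*Step 2. Sufficiency.* Let $f$ be square integrable and supported in $Q$. The function $F=k_h*f-m(k_h*f)$ is bounded. Apply Lemma 2.3 to $F$ and $\Omega_{t,K}$, with
$$\mathcal W=\Big\{\sum_{B\in\mathcal B}W_B1_B:\ 0\le W_B\le n\Big\},\qquad n=\frac{\|F\|_\infty}{K\min_{B\in\mathcal B}m(B)} .$$
If $m(1_B\phi^2)>2Km(B)$ for some $B\in\mathcal B$, the expression to be maximized is nonpositive. So we need only consider $\phi\in\Phi$ with $m(1_B\phi^2)\le2Km(B)$ for all $B\in\mathcal B$.

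Put $\check k_h(x)=k_h(-x)$ and $q=\check k_h*((\phi^2-1)\rho)$. Then
$$m(F\phi^2)=\int fq\,dx\le\|f\|_{H^{-1}}\|\chi q\|_{H^1}.$$
On the support of $\chi$ we have $|\check k_h|*(\phi+1)^2\le CK$, and
$$|q|+|\nabla q|\le C\,|\check k_h|*\big((\phi+1)(|\phi-1|+|\nabla\phi|)\big).$$
By the Cauchy–Schwarz inequality,
$$\|\chi q\|_{H^1}^2\le CK\big(m((\phi-1)^2)+\mathcal E(\phi)\big)\le CK\mathcal E(\phi).$$
The last step uses $m((\phi-1)^2)=2(1-m(\phi))\le2\operatorname{Var}_m(\phi)$. By Lemma 5.1,
$$m(F\phi^2)-\mathcal E(\phi)\le CK\|f\|_{H^{-1}}^2\le CK\sigma^2(f).$$
Replacing $f$ by $f/\sqrt t$, we obtain
$$E\big[e^{\mathbb G^h_tf};\Omega_{t,K}\big]\le\exp\big(CK\sigma^2(f)\big).$$
Since $k_h*f\to f$ in $L^2(m)$, the finite-dimensional distributions of $\mathbb G^h_t$ converge to those of $\mathbb G$. Also, $\mathbb G^h_t$ is $L^1(m)$-continuous on functions supported in $Q$. Step 1 and Lemma 2.1 now give the first assertion.

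*Step 3. Necessity.* Let $k\ge0$, and suppose that $t\kappa(h)/\log(1/h)\to0$ along a sequence of times tending to infinity. Choose $R$ such that $k$ is supported in $[-R,R]^d$. Let $\mathcal A_t$ consist of the functions $h^{-d}1_B$, where $B\subset Q$ is a cube of side $(2R+4)h$ centered at a point of $h\mathbb Z^d$. There are at most $Ch^{-d}$ of them, so Lemma 5.1 gives
$$w(\mathcal A_t)\le N_t:=C\big(\log(1/h)/\kappa(h)\big)^{1/2}.$$
For each $x\in[\frac14,\frac34]^d$, some $f\in\mathcal A_t$ has $k_h*f=h^{-d}$ on $\bar B(x,h)$. Moreover $k_h*f\ge0$ and $m(k_h*f)\le C$. By Lemma 5.2(b), with probability at least $c$,
$$\|\mathbb G^h_t\|_{\mathcal A_t}\ge\frac{c\log(1/h)}{\sqrt t\,\kappa(h)}-C\sqrt t\ \ge\ c'N_t\Big(\frac{\log(1/h)}{t\kappa(h)}\Big)^{1/2}$$
for all large $t$ in our sequence. The last factor tends to infinity. Hence (2) holds along a subsequence, which provides the required class. ∎

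## References

[1] Barlow, M. T. (1988). Necessary and sufficient conditions for the continuity of local time of Lévy processes. *Ann. Probab.* **16**.

[2] Barlow, M. T. and Perkins, E. A. (1988). Brownian motion on the Sierpinski gasket. *Probab. Theory Related Fields* **79**.

[3] Bhattacharya, R. N. (1982). On the functional central limit theorem and the law of the iterated logarithm for Markov processes. *Z. Wahrsch. Verw. Gebiete* **60**.

[4] Dembo, A., Peres, Y., Rosen, J. and Zeitouni, O. (2001). Thick points for planar Brownian motion and the Erdős–Taylor conjecture on random walk. *Acta Math.* **186**.

[5] Dembo, A. and Zeitouni, O. (1998). *Large Deviations Techniques and Applications*, 2nd ed. Springer.

[6] Ding, J., Eldan, R. and Zhai, A. (2015). On multiple peaks and moderate deviations for the supremum of a Gaussian field. *Ann. Probab.* **43**.

[7] Eisenbaum, N. and Kaspi, H. (2007). On the continuity of local times of Borel right Markov processes. *Ann. Probab.* **35**.

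[8] Eisenbaum, N., Kaspi, H., Marcus, M. B., Rosen, J. and Shi, Z. (2000). A Ray–Knight theorem for symmetric Markov processes. *Ann. Probab.* **28**.

[9] Fan, K. (1953). Minimax theorems. *Proc. Nat. Acad. Sci. USA* **39**.

[10] Fukushima, M., Oshima, Y. and Takeda, M. (2011). *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. De Gruyter.

[11] Hueber, H. and Sieveking, M. (1982). Uniform bounds for quotients of Green functions on $C^{1,1}$-domains. *Ann. Inst. Fourier* **32**.

[12] Kipnis, C. and Varadhan, S. R. S. (1986). Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions. *Comm. Math. Phys.* **104**.

[13] Marcus, M. B. and Rosen, J. (1992). Sample path properties of the local times of strongly symmetric Markov processes via Gaussian processes. *Ann. Probab.* **20**.

[14] Rohde, A. and Strauch, C. (2010). Uniform central limit theorems for multidimensional diffusions. arXiv:1010.3604.

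[15] Sznitman, A.-S. (2012). An isomorphism theorem for random interlacements. *Electron. Commun. Probab.* **17**.

[16] Talagrand, M. (1987). Regularity of Gaussian processes. *Acta Math.* **159**.

[17] van der Vaart, A. W. and van Zanten, H. (2005). Donsker theorems for diffusions: Necessary and sufficient conditions. *Ann. Probab.* **33**.

[18] van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.

[19] Wu, L. (2000). A deviation inequality for non-reversible Markov processes. *Ann. Inst. H. Poincaré Probab. Statist.* **36**.
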